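\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\dist}{dist}

\title{Small ideals in $L(L_1)$ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short elementary proof of the theorem of Johnson, Pisier and Schechtman that the algebra of bounded operators on $L_1(0,1)$ has a continuum of closed ideals consisting of strictly singular operators. The same proof gives $2^{\cont}$ such ideals, the largest possible number. Taking adjoints, we also find $2^{\cont}$ of them in $L(C[0,1])$ and in $L(\ell_\infty)$.
\end{abstract}

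\section{Introduction}

The number of closed two-sided ideals in the algebra $L(X)$ of bounded operators on $X$ varies widely among the classical Banach spaces. When $X$ is $c_0$ or $\ell_p$, $1\le p<\infty$, the compact operators form the only nontrivial one \cite{calkin,gmf}. When $X$ is $L_p(0,1)$, $1<p\ne2<\infty$, Schlumprecht and Zs\'ak \cite{sz} found a continuum of them, and Johnson and Schechtman \cite{js} showed that the exact number is $2^{\cont}$, where $\cont=2^{\aleph_0}$. Further spaces with $2^{\cont}$ closed ideals appear in \cite{fsz}.

Pietsch \cite{pietsch} asked whether $L(L_1)$ has infinitely many closed ideals. Johnson, Pisier and Schechtman \cite{jps} answered this by constructing a continuum of them; see also the survey \cite{icm}. Their ideals are \emph{small}, which means that they consist of strictly singular operators. They obtained the same result for $C[0,1]$ and $\ell_\infty$, and left open whether $L(L_1)$ has more than a continuum of closed ideals. Recently Nasseri \cite{nasseri} found a new closed ideal in $L(L_1)$ that is not small. He also reports that Acuaviva has announced $2^{\cont}$ closed ideals in $L(L_1)$, obtained by constructions related to the complemented subspaces of \cite{acuaviva}, with the details deferred. We therefore claim no priority for the total number of closed ideals. We know of no earlier proof that there are more than $\cont$ small ones.

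The proof in \cite{jps} starts from $\Lambda(p)$ sets of extremal size, supplied by Bourgain's theorem \cite{bourgain} or replaced by the random systems of \cite{bdgjn}. It shows that an operator on $L_1$ can keep only a few members of such a system large when its range has small dimension. It then needs a lower bound for the number of members that stay large. This bound uses the modulus of the operator, a truncation, and an estimate of multiplicities.

We keep the computation behind the upper bound and replace the rest. Our test sets are unit balls of subspaces, so the lower bound is just a comparison of dimensions. This comparison leaves so much room that extremal sets are not needed, and Walsh functions chosen greedily will do. We take independent blocks of Walsh functions. If a block lives on $m$ points, then its span has dimension $2^{\sqrt{\log_2m}}$. The earlier blocks together have much smaller dimension. The later blocks are $(\log_2m)$-wise independent, which implies that an operator into $\ell_1^m$ retains only $O(\log m)$ of their dimensions, up to a small error. So no block can be recovered from the others by operators of bounded norm.

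Section \ref{lemmas} contains the two dimension estimates. In Section \ref{small} we prove the theorem of \cite{jps} and deduce that $L(L_1)$ has $2^{\cont}$ small closed ideals. Section \ref{dual} treats $C[0,1]$ and $\ell_\infty$ together.

Several ingredients are borrowed. Operators that factor through a Hilbert space sitting inside $L_q$ already occur in the remarks after \cite[Theorem 3.1]{jps}. The greedy choice is the Gilbert--Varshamov argument of coding theory \cite[Chapter 1]{ms}. Using characters without short relations to control even moments goes back to Rudin \cite{rudin}, and using codes to produce limited independence is standard \cite{abi}. Indexing ideals by sets of rapidly growing blocks, and counting them with an almost disjoint family, follows \cite{js,fsz}.

Scalars may be real or complex, ideals are two-sided, and $B_X$ is the closed unit ball of $X$. We use the classical fact that weakly compact operators on $L_1$, $C(K)$ and $L_\infty$ are strictly singular, a consequence of the Dunford--Pettis property \cite[Chapter 5]{ak}. Since the strictly singular operators form a closed ideal, an ideal of weakly compact operators on one of these spaces has small closure.

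\section{Two Lemmas}\label{lemmas}

In the first lemma the $L_r$ spaces are taken over a probability space. The displayed estimate in its proof is the computation of \cite[Lemma 2.1]{jps}, applied here to a maximal orthonormal family.

\begin{lemma}\label{upper}
Let $2\le q<\infty$, and let $H$ be a closed subspace of $L_2$ on which $\|f\|_q\le C\|f\|_2$. For every operator $A:L_1\to\ell_1^m$ and every $\delta>0$ there is a subspace $F$ of $\ell_1^m$ with
\[
AB_H\subset F+\delta B_{\ell_1^m}\qquad\text{and}\qquad
\dim F\le \big(C\|A\|m^{1/q}/\delta\big)^2 .
\]
\end{lemma}

\begin{proof}
Write $Af=(\int fg_j)_{j=1}^m$ with $g_j\in L_\infty$. Applying $A^*$ to a countable dense subset of $B_{\ell_\infty^m}$ shows that $\sum_j|g_j|\le\|A\|$ almost everywhere.

Suppose that $u_1,\dots,u_s\in H$ are orthonormal and $\|Au_i\|>\delta$ for all $i$. Choose scalars $\theta_{ij}$ of modulus one with $\theta_{ij}\int u_ig_j\ge0$, and put $f_j=\sum_i\theta_{ij}u_i$. Then $\|f_j\|_q\le C\sqrt s$, so
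\[
\delta s\le\int\sum_jf_jg_j
\le\|A\|\,\big\|\max_j|f_j|\big\|_q
\le C\|A\|m^{1/q}\sqrt s .
\]
Hence $s\le(C\|A\|m^{1/q}/\delta)^2$. Take such a family, possibly empty, with $s$ maximal. Then $\|Au\|\le\delta\|u\|_2$ for every $u\in H$ orthogonal to it, and we can let $F$ be the span of $Au_1,\dots,Au_s$.
\end{proof}

The second lemma is a crude form of a lemma of Krein, Krasnoselskii and Milman \cite[Lemma 2.c.8]{lt}. The usual volume argument proves it.

\begin{lemma}\label{lower}
If $E$ and $F$ are finite dimensional subspaces of a normed space $Y$ and $B_E\subset F+\frac18B_Y$, then $\dim E\le4\dim F$.
\end{lemma}

\begin{proof}
We may regard all the spaces as real. Take a maximal subset of $B_E$ with mutual distances greater than $\frac12$. The balls of radius $\frac12$ about its points cover $B_E$, so it has at least $2^{\dim E}$ points. Move each point into $F$, by a distance of at most $\frac18$. The balls in $F$ of radius $\frac18$ about the new points are disjoint and lie in $\frac{10}8B_F$. Comparing volumes gives $2^{\dim E}\le10^{\dim F}$.
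\end{proof}

\section{Small Ideals in $L(L_1)$}\label{small}

Put $q_1=4$ and $q_{n+1}=q_n^2$. Let $G_n$ be the group $\{-1,1\}^{q_{n+1}}$, and let $\Delta=\prod_{n\ge1}G_n$ with its Haar probability. We work in $L_1=L_1(\Delta)$, which is isometric to $L_1(0,1)$. The functions that depend only on the coordinate in $G_n$ form a subspace $L_1(G_n)$ isometric to $\ell_1^m$, where $m=2^{q_{n+1}}$. We write $P_n$ for the conditional expectation onto this subspace.

\begin{theorem}\label{main}
There is an increasing family $\{\cI_p:2<p<\infty\}$ of non-closed ideals in $L(L_1)$ whose closures are small and pairwise distinct.
\end{theorem}

\begin{proof}
\emph{The subspaces.} For each $n$ we choose a set $W_n$ of $2^{q_n}$ characters of $G_n$ such that no nonempty product of at most $q_n$ distinct members of $W_n$ equals $1$. To do this, pick the characters one at a time, avoiding all products of fewer than $q_n$ earlier choices, including the empty product. At each step this excludes at most $(2^{q_n})^{q_n-1}$ of the $2^{q_n^2}$ characters, so a choice is always possible.

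Different sets $W_j$ depend on different coordinates. Hence every nonempty product of at most $q_n$ distinct members of $\bigcup_{j\ge n}W_j$ has mean zero. In particular, $\bigcup_jW_j$ is orthonormal. For $\alpha\subset\N$ let $H_\alpha$ be the closed span of $\bigcup_{n\in\alpha}W_n$ in $L_2$, with the $L_2$ norm. We use the abbreviations $H_n$, $H_{<n}$, $H_{>n}$ and $H_{\ge n}$ in the obvious way.

Let $f$ be a finite linear combination of members of $\bigcup_{j\ge n}W_j$. Since $q_n$ is even, we can expand $\int|f|^{q_n}$ into integrals of products of $q_n$ characters. Each of these integrals has the value it would have for independent random signs. Khintchine's inequality $\|\sum a_ir_i\|_q\le\sqrt q\,(\sum|a_i|^2)^{1/2}$, $q\ge2$, for independent signs $r_i$ therefore gives, after passing to limits,
\begin{equation}\label{moment}
\|f\|_{q_n}\le\sqrt{q_n}\,\|f\|_2\qquad(f\in H_{\ge n}).
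\end{equation}
The case $n=1$ and H\"older's inequality $\|f\|_2\le\|f\|_1^{1/3}\|f\|_4^{2/3}$ yield
\begin{equation}\label{equiv}
\|f\|_2\le4\|f\|_1\qquad(f\in H_\N).
\end{equation}

\smallskip\noindent
\emph{The dimension count.} Let $\epsilon=1/64$. We claim that if $\alpha\setminus\beta$ is infinite, then there are no operators $A_1,\dots,A_r\in L(L_1)$ with
\begin{equation}\label{cover}
B_{H_\alpha}\subset A_1B_{H_\beta}+\dots+A_rB_{H_\beta}+\epsilon B_{L_1}.
\end{equation}
Suppose there are, and put $M=\max_l\|A_l\|$. Let $n\in\alpha\setminus\beta$. Apply Lemma \ref{upper} to $H_{>n}$ and $P_nA_l$, with $q=q_{n+1}$ and $\delta=\epsilon/r$. Here $m^{1/q}=2$, and $C=q_n$ by (\ref{moment}). We obtain subspaces $F_l$ of $L_1(G_n)$ with
\[
P_nA_lB_{H_{>n}}\subset F_l+\frac\epsilon rB_{L_1},
\qquad \dim F_l\le(2Mrq_n/\epsilon)^2 .
\]
Let $F=\sum_{l=1}^r(F_l+P_nA_lH_{<n})$. Since $n\notin\beta$, we have $B_{H_\beta}\subset H_{<n}+B_{H_{>n}}$. Since $n\in\alpha$ and $P_n$ is a contraction that fixes $H_n$, applying $P_n$ to (\ref{cover}) gives
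\[
B_{H_n}\subset F+2\epsilon B_{L_1}.
\]
By (\ref{equiv}), the unit ball of $H_n$ in the $L_1$ norm is then contained in $F+\frac18B_{L_1}$. Now Lemma \ref{lower} and the bound $\dim H_{<n}\le n2^{\sqrt{q_n}}$ give
\[
2^{q_n}=\dim H_n\le4\dim F\le4r\Big((2Mrq_n/\epsilon)^2+n2^{\sqrt{q_n}}\Big).
\]
This is false for large $n$, which proves the claim.

\smallskip\noindent
\emph{The ideals.} For nonempty $\alpha\subset\N$ let $J_\alpha:H_\alpha\to L_1$ be the inclusion. Let $\cI_\alpha$ consist of all finite sums of operators $AJ_\alpha S$, where $A\in L(L_1)$ and $S:L_1\to H_\alpha$. These sets are ideals, and they increase with $\alpha$. Their members factor through a Hilbert space, so their closures are small.

Every separable Banach space is a quotient of $\ell_1$, and hence of $L_1$. So there is an operator $Q_\alpha:L_1\to H_\alpha$ with $Q_\alpha B_{L_1}\supset B_{H_\alpha}$. Put $T_\alpha=J_\alpha Q_\alpha\in\cI_\alpha$. If $\|T_\alpha-\sum_lA_lJ_\beta S_l\|\le\epsilon$, where we may assume that $\|S_l\|\le1$, then (\ref{cover}) holds. Therefore
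\begin{equation}\label{far}
\dist(T_\alpha,\cI_\beta)\ge\epsilon\qquad\text{whenever $\alpha\setminus\beta$ is infinite.}
\end{equation}
Enumerate the rationals in $(2,\infty)$ as $t_1,t_2,\dots$, and set $\cI_p=\cI_{\{n:\,t_n<p\}}$. By (\ref{far}), the closures of these ideals increase strictly with $p$.

Finally, $\cI_p$ is not closed. On a complemented copy of $(\sum_k\ell_1^k)_1$ in $L_1$, multiply the $k$th summand by $k^{-1/4}$. The resulting operator on $L_1$ is a limit of finite rank operators, so it lies in the closure of every nonzero ideal. It does not factor through a Hilbert space, because the Banach--Mazur distance from $\ell_1^k$ to $\ell_2^k$ is $\sqrt k$.
\end{proof}

The constant in (\ref{far}) does not depend on $\beta$, and this gives the exact number of small closed ideals.

\begin{corollary}\label{count}
$L(L_1)$ has exactly $2^{\cont}$ small closed ideals.
\end{corollary}

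\begin{proof}
Fix a family $\mathcal C$ of $\cont$ infinite subsets of $\N$ with finite pairwise intersections. For nonempty $\mathcal A\subset\mathcal C$, consider the ideals $\cI_\beta$ with $\beta$ a finite union of members of $\mathcal A$. They are directed by inclusion, so the closure of their union is a small closed ideal. This ideal contains $T_\alpha$ for $\alpha\in\mathcal A$, and by (\ref{far}) it contains no $T_\alpha$ with $\alpha\in\mathcal C\setminus\mathcal A$. Different sets $\mathcal A$ thus give different ideals. There cannot be more than $2^{\cont}$, since $L(L_1)$ has cardinality $\cont$.
\end{proof}

\section{Ideals in $L(C[0,1])$ and $L(\ell_\infty)$}\label{dual}

The inclusion (\ref{cover}) involves only the images of unit balls, so it can be used for operators defined on spaces other than $L_1$. We apply it to adjoints.

\begin{theorem}
Each of $L(C[0,1])$ and $L(\ell_\infty)$ has at least $2^{\cont}$ small closed ideals.
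\end{theorem}

\begin{proof}
By theorems of Miljutin and Pe\l czy\'nski \cite[Chapter 4]{ak}, $C[0,1]$ is isomorphic to $C(\Delta)$ and $\ell_\infty$ is isomorphic to $L_\infty(\Delta)$. Let $X$ be $C(\Delta)$ or $L_\infty(\Delta)$, and let $\iota:L_1\to X^*$ be the natural embedding. It has a left inverse $\pi$ of norm one: restrict a functional to $C(\Delta)$ and take the density of the absolutely continuous part of the resulting measure.

Let $R_\alpha:X\to H_\alpha$ be the restriction to $X$ of the orthogonal projection onto $H_\alpha$. Identifying $H_\alpha^*$ with $H_\alpha$ by the bilinear form $\int fg$, we have $R_\alpha^*=\iota J_\alpha$. Let $\cG_\alpha$ consist of all finite sums of operators $SR_\alpha A$, where $A\in L(X)$ and $S:H_\alpha\to X$. These ideals increase with $\alpha$. Their members are weakly compact, so their closures are small.

By the Banach--Mazur theorem there is an isometric embedding $V_\alpha$ of $H_\alpha$ into $C(\Delta)\subset X$, and by the Hahn--Banach theorem $V_\alpha^*B_{X^*}=B_{H_\alpha}$. Put $U_\alpha=V_\alpha R_\alpha\in\cG_\alpha$. Suppose that $\|U_\alpha-\sum_lS_lR_\beta A_l\|\le\epsilon$, with $\|S_l\|\le1$. Taking adjoints and composing with $\pi$, we get
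\[
\Big\|J_\alpha V_\alpha^*-\sum_l(\pi A_l^*\iota)J_\beta S_l^*\Big\|\le\epsilon .
\]
So (\ref{cover}) holds for the operators $\pi A_l^*\iota\in L(L_1)$. Hence $\dist(U_\alpha,\cG_\beta)\ge\epsilon$ whenever $\alpha\setminus\beta$ is infinite, and the counting argument of Corollary \ref{count} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acuaviva} A.~Acuaviva, \emph{On complemented subspaces of $L^1[0,1]$}, arXiv:2609.17283 (2026).

\bibitem{ak} F.~Albiac and N.~J.~Kalton, \emph{Topics in Banach Space Theory}, Graduate Texts in Mathematics 233, Springer, 2006.

\bibitem{abi} N.~Alon, L.~Babai and A.~Itai, \emph{A fast and simple randomized parallel algorithm for the maximal independent set problem}, J. Algorithms 7 (1986), 567--583.

\bibitem{bdgjn} G.~Bennett, L.~E.~Dor, V.~Goodman, W.~B.~Johnson and C.~M.~Newman, \emph{On uncomplemented subspaces of $L_p$, $1<p<2$}, Israel J. Math. 26 (1977), 178--187.

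\bibitem{bourgain} J.~Bourgain, \emph{Bounded orthogonal systems and the $\Lambda(p)$-set problem}, Acta Math. 162 (1989), 227--245.

\bibitem{calkin} J.~W.~Calkin, \emph{Two-sided ideals and congruences in the ring of bounded operators in Hilbert space}, Ann. of Math. 42 (1941), 839--873.

\bibitem{fsz} D.~Freeman, Th.~Schlumprecht and A.~Zs\'ak, \emph{Banach spaces for which the space of operators has $2^{\cont}$ closed ideals}, Forum Math. Sigma 9 (2021); arXiv:2006.15415.

\bibitem{gmf} I.~C.~Gohberg, A.~S.~Markus and I.~A.~Feldman, \emph{Normally solvable operators and ideals associated with them}, Amer. Math. Soc. Transl. (2) 61 (1967), 63--84.

\bibitem{jps} W.~B.~Johnson, G.~Pisier and G.~Schechtman, \emph{Ideals in $L(L_1)$}, Math. Ann. 376 (2020), 693--705; arXiv:1811.06571.

\bibitem{js} W.~B.~Johnson and G.~Schechtman, \emph{The number of closed ideals in $L(L_p)$}, Acta Math. 227 (2021), 103--113.

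\bibitem{lt} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem{ms} F.~J.~MacWilliams and N.~J.~A.~Sloane, \emph{The Theory of Error-Correcting Codes}, North-Holland, 1977.

\bibitem{nasseri} A.~B.~Nasseri, \emph{Large ideals in $\mathcal B(L^1(0,1))$}, arXiv:2609.18348 (2026).

\bibitem{pietsch} A.~Pietsch, \emph{Operator Ideals}, VEB Deutscher Verlag der Wissenschaften, 1978.

\bibitem{rudin} W.~Rudin, \emph{Trigonometric series with gaps}, J. Math. Mech. 9 (1960), 203--227.

\bibitem{icm} G.~Schechtman, \emph{The number of closed ideals in the algebra of bounded operators on Lebesgue spaces}, Proc. Int. Cong. Math. 2022, Vol.~4, EMS Press, 3250--3265.

\bibitem{sz} Th.~Schlumprecht and A.~Zs\'ak, \emph{The algebra of bounded linear operators on $\ell_p\oplus\ell_q$ has infinitely many closed ideals}, J. Reine Angew. Math. 735 (2018), 225--247.

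\end{thebibliography}

\end{document}
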